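\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[hidelinks]{hyperref}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}[1]{\mathbb{P}\left( #1 \right)}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{A sharp Gr\"unbaum inequality for polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For all $n \geq 2$ and $d \geq 1$, we find the smallest proportion of the volume of an $n$-dimensional convex body on which a polynomial of degree $d$ is at least its average, as well as the corresponding optimal constant for log-concave measures. The constants are given by extreme zeros of Jacobi and Laguerre polynomials.
\end{abstract}

\maketitle

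\section{Introduction}

A hyperplane through the centroid of a convex body cannot cut it too unevenly. This is the content of Gr\"unbaum's inequality from \cite{G}, a basic tool in convex geometry and optimisation. In probabilistic terms, if $X$ is uniformly distributed on a convex body in $\R^n$ and $p$ is an affine function, then
\begin{equation}\label{eq:Gr}
\p{p(X) \geq \E p(X)} \geq \left(\frac{n}{n+1}\right)^n,
\end{equation}
with equality for cones. For log-concave random vectors the optimal bound is $e^{-1}$ (see, e.g. \cite{LV}). Sharp versions of \eqref{eq:Gr} are also known for sections and for other classes of measures, see \cite{FLLMT, MNRY, MSZ}.

It is natural to ask what becomes of \eqref{eq:Gr} when $p$ is a polynomial of degree $d$. Bourgain discovered in \cite{Bou} that the moments of a polynomial on a convex body are comparable, with constants independent of the dimension; this was refined in \cite{Bob, CW, NSV}. For log-concave $X$, Arutyunyan and Kosov showed in \cite{AK} that the probability in \eqref{eq:Gr} is bounded below by a positive constant depending only on $d$. These arguments do not identify the best constant.

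Exact results have been obtained in one variable, where the problem is to find the least measure of the set on which a polynomial of mean zero is nonnegative. Babenko solved it for trigonometric polynomials in \cite{Ba}, and Arestov and Raevskaya for algebraic polynomials on a segment in \cite{AR}. For ultraspherical weights, which describe polynomials of a single coordinate on a Euclidean ball, degrees $2$ and $3$ are treated in \cite{T, KT}. To the best of our knowledge, the optimal constant has not been known for any $d \geq 2$, either for convex bodies of a given dimension $n \geq 2$ or for log-concave measures.

This paper determines it in all these cases. Given an integer $d \geq 1$, we write throughout
\[
d = 2m - 1 + \alpha, \qquad m \geq 1, \quad \alpha \in \{0,1\}.
\]
Let $J$ be the orthogonal polynomial of degree $m$ for the weight $x^{n-1}(1-x)^\alpha$ on $[0,1]$, that is, a multiple of the Jacobi polynomial $P_m^{(\alpha,n-1)}(2x-1)$, and let $\xi_{n,d}$ be its \emph{smallest} zero. Let $\ell_d$ be the \emph{largest} zero of the Laguerre polynomial $L_m^{(\alpha)}$, orthogonal for the weight $x^\alpha e^{-x}$ on $[0,\infty)$. Our main result reads as follows.

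\begin{theorem}\label{thm:main}
Let $p$ be a real polynomial of degree at most $d$. If $X$ is uniformly distributed on a convex body in $\R^n$, $n \geq 2$, then
\begin{equation}\label{eq:main}
\p{p(X) \geq \E p(X)} \geq (\xi_{n,d})^n.
\end{equation}
If $X$ is a log-concave random vector in any dimension, then
\begin{equation}\label{eq:main-lc}
\p{p(X) \geq \E p(X)} \geq e^{-\ell_d}.
\end{equation}
Both constants are best possible for every $d$, and the first one for every $n$.
\end{theorem}

We have $\xi_{n,1} = \frac{n}{n+1}$, which recovers \eqref{eq:Gr}. For quadratic polynomials the two constants are
\[
\left(\frac{n}{n+2}\right)^n \qquad \text{and} \qquad e^{-2}.
\]
The next values are $\ell_3 = 2+\sqrt2$ and $\ell_4 = 3+\sqrt3$. In general $\ell_d \leq 2d$ and $\ell_d/d \to 2$ (see Remark \ref{rem:size}).

To see that \eqref{eq:main} is sharp, put $\xi = \xi_{n,d}$, $R(x) = J(x)/(x-\xi)$ and
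\begin{equation}\label{eq:extremal}
q_*(x) = (\xi - x)(1-x)^\alpha R(x)^2.
\end{equation}
This polynomial has degree $d$, and $\int_0^1 q_*(x)x^{n-1}\dd x = 0$ because $J$ is orthogonal to $R$. Up to finitely many points, the part of $[0,1]$ where $q_* \geq 0$ is $[0,\xi]$. If $X$ is uniform on a cone with apex $0$ and base in the hyperplane $\{x_1 = 1\}$, then $X_1$ has density $nx^{n-1}$ on $[0,1]$, so $p(x) = q_*(x_1)$ gives equality in \eqref{eq:main}. In the same way, a standard exponential random variable and $p(x) = x^\alpha L_m^{(\alpha)}(x)^2/(x-\ell_d)$ give equality in \eqref{eq:main-lc}.

\section{Proofs}

\subsection{Overview}
We relax the problem to a class of measures which does not depend on the ambient dimension. For a real number $n \geq 1$, a probability measure $\mu$ on $\R^N$ is called \emph{$\frac1n$-concave} if
\[
\mu(\lambda A + (1-\lambda)B)^{1/n} \geq \lambda\mu(A)^{1/n} + (1-\lambda)\mu(B)^{1/n}
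\]
for all $0 < \lambda < 1$ and compact sets $A, B$ of positive measure. Such measures have compact support. By the Brunn--Minkowski inequality, the uniform measure on a convex body in $\R^n$ is $\frac1n$-concave. More generally, so is every probability measure on $\R^N$, $N < n$, with density $g^{n-N}$, where $g$ is nonnegative and concave on a convex set and vanishes outside it (see \cite{Bor}). The definition of $\xi_{n,d}$ makes sense for real $n$, and we prove the following.

\begin{theorem}\label{thm:concave}
Let $n \geq 2$ be real. For every $\frac1n$-concave probability measure $\mu$ on $\R^N$ and every polynomial $p$ of degree at most $d$, we have
\[
\mu\left\{p \geq \int p \dd\mu\right\} \geq (\xi_{n,d})^n.
\]
\end{theorem}

The proof has two parts. Localisation leaves us with a one-parameter family of measures on a segment. We do not compute anything for this family. Instead, we show that an extremal polynomial can be chosen monotone near one end of the segment. Gr\"unbaum's device of replacing a part of a body by a cone of the same volume then singles out the measure
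\[
\dd\nu(x) = nx^{n-1}\dd x, \qquad 0 \leq x \leq 1.
\]
For this measure, we detect the positive values of a polynomial by moving a quadrature formula with positive weights, an idea familiar from the one-dimensional theory (cf. \cite{AR, Ba}). The motion we use is dilation. What makes the bound exact is an estimate on the nodes, inequality \eqref{eq:nodes} below.

Until Section \ref{sec:main-proof}, and again in Section \ref{sec:lemmas}, a real $n \geq 2$ and an integer $d \geq 1$ are fixed and $\xi = \xi_{n,d}$.

\subsection{Reduction to a cone}
By a \emph{needle} we mean a probability measure on a segment whose density with respect to length is $g^{n-1}$, with $g$ affine and nonnegative on the segment. We use the localisation method of \cite{LS, KLS} in the following form, which is a special case of Theorems 1 and 2 in \cite{FG} (with $s = 1/n \leq 1/2$).

\begin{theorem}[Fradelizi--Gu\'edon]\label{thm:FG}
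Let $K \subset \R^N$ be compact and convex, let $f\colon K \to \R$ be continuous and let $F \subset K$ be closed. Suppose that the set of $\frac1n$-concave probability measures $\mu$ supported in $K$ with $\int f \dd\mu \geq 0$ is nonempty. Then the maximum of $\mu(F)$ over this set is attained at a Dirac mass or at a needle.
\end{theorem}

Call a pair $(\mu,q)$ \emph{admissible} if $\mu$ is a needle on $[0,1]$ and $q$ is a nonzero polynomial of degree at most $d$ with $\int q \dd\mu \geq 0$. Define
\begin{equation}\label{eq:def:c}
c = \min\big\{\mu\{q > 0\} : \ (\mu,q) \text{ admissible}\big\}.
\end{equation}
The minimum is attained. Indeed, the needles on $[0,1]$ have densities proportional to $((1-a)(1-x) + ax)^{n-1}$ with $a \in [0,1]$, and $q$ may be normalised to lie on the unit sphere of a finite-dimensional space. The constraint is closed. Since $q$ has finitely many zeros, $\mu\{q>0\}$ is continuous in $(a,q)$ by dominated convergence. Taking $q$ affine with mean zero shows that $c < 1$.

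\begin{lemma}\label{lm:loc}
Let $\mu$ be a $\frac1n$-concave probability measure on $\R^N$ and let $p$ be a polynomial of degree at most $d$.
\begin{enumerate}
\item[(i)] We have $\mu\{p \geq \int p \dd\mu\} \geq c$.
\item[(ii)] If $N = 1$, $\mu$ has a density which is positive on an open interval of full measure, and $\int p \dd\mu > 0$, then $\mu\{p > 0\} > c$.
\end{enumerate}
\end{lemma}

Part (ii) lets us test a minimiser in \eqref{eq:def:c} against measures which are no longer needles. This leads to the next lemma.

\begin{lemma}\label{lm:minimiser}
There is a polynomial $q$ of degree at most $d$ such that $\nu\{q > 0\} = c$ and
\begin{equation}\label{eq:partial}
\int_0^t q \dd\nu > 0, \qquad 0 < t < 1.
\end{equation}
\end{lemma}

Both lemmas are proved in Section \ref{sec:lemmas}.

\subsection{The estimate on the cone}
We need quadrature formulas for $\nu$ with one prescribed node below $\xi$ and all the other nodes well above $\xi$. They are the canonical representations of Chebyshev and Markov (see \cite{KS}). We construct them in Section \ref{sec:lemmas}, where we also prove the bound on their nodes.

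\begin{lemma}\label{lm:quad}
For every $0 < z < \xi$, there are points $x_1, \dots, x_m \in (\xi,1]$ and positive weights $\lambda_0, \dots, \lambda_m$ such that
\begin{equation}\label{eq:quad}
\int f \dd\nu = \lambda_0f(z) + \sum_{j=1}^m \lambda_jf(x_j)
\end{equation}
for all polynomials $f$ of degree at most $d$, and
\begin{equation}\label{eq:nodes}
\sum_{j=1}^m \left(\frac{\xi}{x_j}\right)^n \leq \frac12.
\end{equation}
\end{lemma}

With these formulas, we show that whatever the set $\{q > 0\}$ misses below $\xi$, it makes up for above $\xi$.

\begin{lemma}\label{lm:cone}
If a polynomial $q$ of degree at most $d$ satisfies \eqref{eq:partial}, then $\nu\{q > 0\} \geq \xi^n$.
\end{lemma}

\begin{proof}
In the variable $u = x^n$, the measure $\nu$ becomes Lebesgue measure on $[0,1]$, which we denote by $|\cdot|$. Put $b = \xi^n$ and
\[
A = \{u \in (0,1) : q(u^{1/n}) > 0\}, \qquad H = (0,b)\setminus A, \qquad B = A \cap (b,1).
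\]
Then $\nu\{q>0\} = |A| = b - |H| + |B|$, so it suffices to show that $|H| \leq |B|$.

Fix $0 < y < b$, apply Lemma \ref{lm:quad} with $z = y^{1/n}$ and put $y_j = x_j^n$. By \eqref{eq:nodes}, we have $\sum_j 1/y_j \leq 1/(2b)$, and in particular $2b \leq y_j \leq 1$ for each $j$. For $\frac12 < \tau < 1$, condition \eqref{eq:partial} gives
\[
\int q(\tau^{1/n}x)\dd\nu(x) = \frac{1}{\tau}\int_0^{\tau^{1/n}} q \dd\nu > 0.
\]
By \eqref{eq:quad}, at least one of the points $\tau y, \tau y_1, \dots, \tau y_m$ belongs to $A$. All of them except the first lie in $(b,1)$. Thus
\[
\{\tau \in (\tfrac12,1) : \tau y \in H\} \subset \bigcup_{j=1}^m \{\tau > 0 : \tau y_j \in B\}.
\]
Comparing the measures of the two sides, we obtain
\[
\frac{|H \cap (y/2,y)|}{y} \leq \sum_{j=1}^m \frac{|B|}{y_j} \leq \frac{|B|}{2b}.
\]
This holds for every $0 < y < b$. Applying it to $y, y/2, y/4, \dots$ and summing yields
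\[
|H \cap (0,y)| \leq 2y\cdot\frac{|B|}{2b} \leq |B|.
\]
It remains to let $y \to b$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:concave}}\label{sec:main-proof}
Lemmas \ref{lm:minimiser} and \ref{lm:cone} give $c \geq \xi^n$. Together with Lemma \ref{lm:loc}(i), this proves Theorem \ref{thm:concave}, of which \eqref{eq:main} is a special case.

To deduce \eqref{eq:main-lc}, we first note that
\begin{equation}\label{eq:limit}
\lim_{n\to\infty} (\xi_{n,d})^n = e^{-\ell_d}.
\end{equation}
Indeed, the substitution $x = 1 - y/n$ shows that $n(1-\xi_{n,d})$ is the largest zero of the $m$-th orthogonal polynomial for the weight $y^\alpha(1-y/n)^{n-1}$ on $[0,n]$. The moments of this weight converge to those of $y^\alpha e^{-y}$. Hence so do the monic orthogonal polynomials and their zeros, and $n(1-\xi_{n,d}) \to \ell_d$.

Now let $\mu$ be the law of a log-concave vector $X$. If $X$ is constant, there is nothing to prove. Otherwise, passing to the affine hull of the support, we can assume that $\mu$ has a density $e^{-V}$ on $\R^N$ with $V\colon \R^N \to (-\infty,+\infty]$ convex. For large $t$, let $\mu_t$ be the probability measure with density proportional to $(1-V/t)_+^t$. It is $\frac{1}{t+N}$-concave. We have $(1-V/t)_+^t \leq e^{-V}$, with pointwise convergence as $t \to \infty$, and $\mu$ has all moments finite. By dominated convergence, $\mu_t \to \mu$ in total variation and $\int p \dd\mu_t \to \E p(X)$. Thus, for every $\varepsilon > 0$, Theorem \ref{thm:concave} and \eqref{eq:limit} give
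\[
\mu\{p \geq \E p(X) - \varepsilon\} \geq \limsup_{t\to\infty}\, \mu_t\left\{p \geq \int p \dd\mu_t\right\} \geq e^{-\ell_d}.
\]
Letting $\varepsilon \to 0$ proves \eqref{eq:main-lc}. The sharpness of both bounds was verified in the introduction. \hfill$\square$

\section{Proofs of the auxiliary lemmas}\label{sec:lemmas}

\subsection{Proof of Lemma \ref{lm:loc}}
(i) Let $K$ be the support of $\mu$, let $f = p - \int p \dd\mu$, fix $\varepsilon > 0$ and put $F = K \cap \{f \leq -\varepsilon\}$. A Dirac mass $\sigma$ with $\int f \dd\sigma \geq 0$ has $\sigma(F) = 0$. If $\sigma$ is a needle with $\int f \dd\sigma \geq 0$, we identify its segment with $[0,1]$. Then $\sigma$ and the restriction of $f+\varepsilon$ form an admissible pair, so $\sigma(F) \leq 1-c$. By Theorem \ref{thm:FG}, $\mu\{f > -\varepsilon\} \geq c$, and we let $\varepsilon \to 0$.

(ii) Let $M = \int p \dd\mu > 0$ and let $I$ be the interval in question. If $p \geq M$ on $I$, then $\mu\{p>0\} = 1 > c$. Otherwise $p$ takes values on $I$ both below and above $M$. By continuity, $\{0 < p < M\}$ contains a subinterval of $I$, so $\mu\{p > 0\} > \mu\{p \geq M\} \geq c$ by (i). \hfill$\square$

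\subsection{Proof of Lemma \ref{lm:minimiser}}
Let $(\mu,q)$ be a minimiser in \eqref{eq:def:c}. By Lemma \ref{lm:loc}(ii), every minimiser satisfies $\int q \dd\mu = 0$. We proceed in four steps.

\emph{Step 1: we can assume that all zeros of $q$ are real.} Suppose that $q(x) = ((x-u)^2 + v^2)q_0(x)$ with real $u$ and $v \neq 0$. Since $q$ is a positive combination of $(x-u)^2q_0$ and $q_0$, one of these two polynomials has a nonnegative integral. It has the same sign as $q$ except possibly at $u$, so it gives a minimiser with fewer nonreal zeros. We repeat this as long as necessary.

\emph{Step 2: we can assume moreover that $G(t) = \int_0^t q \dd\mu$ is positive for $0 < t < 1$.} We have $G(0) = G(1) = 0$, and by Rolle's theorem $G$ has finitely many zeros in $[0,1]$. They divide $[0,1]$ into intervals, on each of which $q$ has integral zero. On at least one of them, the conditional measure of $\{q>0\}$ is at most $c$. The normalised restriction of $\mu$ to this interval is a needle, so an affine change of variable gives a minimiser for which $G$ has no zeros in $(0,1)$. If $G$ is negative there, we apply the reflection $x \mapsto 1-x$, which replaces $G(t)$ with $-G(1-t)$. These operations keep the zeros of $q$ real.

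\emph{Step 3: all zeros of $q$ are positive.} Suppose that $q(u) = 0$ for some $u \leq 0$. The polynomial $q_1(x) = q(x)/(x-u)$ has the same sign as $q$ on $(0,1)$, so $\mu\{q_1 > 0\} = c$. Integration by parts gives
\[
\int q_1 \dd\mu = \int_0^1 \frac{G(x)}{(x-u)^2}\dd x > 0.
\]
There are no boundary terms, because $G(0) = G(1) = 0$ and, in the case $u = 0$, $G(x) = O(x^2)$ near $0$. This contradicts Lemma \ref{lm:loc}(ii).

Let $r$ be the smallest zero of $q$. Since $q$ changes sign in $(0,1)$, we have $0 < r < 1$. Since $G > 0$, the polynomial $q$ is positive to the left of $r$. Therefore $q(x) = C\prod_i(r_i - x)$ with $C > 0$ and all $r_i \geq r$. In particular,
\begin{equation}\label{eq:monotone}
q \text{ is positive and strictly decreasing on } (-\infty,r).
\end{equation}

\emph{Step 4: $\mu = \nu$.} Let $g^{n-1}$ be the density of $\mu$ on $[0,1]$, with $g$ affine. We need to show that $g(0) = 0$, so suppose that $g(0) > 0$. For $s \leq 0$, let $g_s$ be the affine function with $g_s(s) = 0$ and $g_s(r) = g(r) > 0$. The quantity
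\[
\int_s^r g_s^{n-1} = \frac{(r-s)g(r)^{n-1}}{n}
\]
is smaller than $\int_0^r g^{n-1}$ when $s = 0$, since $g_0 < g$ on $[0,r)$, and it tends to infinity as $s \to -\infty$. Choose $s < 0$ for which
\begin{equation}\label{eq:mass}
\int_s^r g_s^{n-1} = \int_0^r g^{n-1}.
\end{equation}
Then $g_s(0) < g(0)$, for otherwise $g_s \geq g$ on $[0,r]$ and the left hand side of \eqref{eq:mass} would be strictly larger than the right. Consequently, $g_s < g$ to the left of $r$ and $g_s > g$ to the right of $r$.

The concave function $\tilde g = \min\{g_s,g\}$ on $[s,1]$ thus equals $g_s$ on $[s,r]$ and $g$ on $[r,1]$. By \eqref{eq:mass}, $\tilde g^{n-1}$ is the density of a $\frac1n$-concave probability measure $\tilde\mu$ on $[s,1]$. By \eqref{eq:monotone} and \eqref{eq:mass}, we have $\tilde\mu\{q>0\} = \mu\{q > 0\} = c$. On the other hand, using \eqref{eq:mass} once more,
\begin{align*}
\int q \dd\tilde\mu - \int q \dd\mu &= \int_s^0 \big(q(x)-q(0)\big)g_s(x)^{n-1}\dd x \\
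&\quad + \int_0^r \big(q(0)-q(x)\big)\big(g(x)^{n-1} - g_s(x)^{n-1}\big)\dd x.
\end{align*}
Both integrands are positive by \eqref{eq:monotone}. Hence $\int q \dd\tilde\mu > 0$, which contradicts Lemma \ref{lm:loc}(ii).

We conclude that $\mu = \nu$, and then \eqref{eq:partial} is the conclusion of Step 2. \hfill$\square$

\subsection{Proof of Lemma \ref{lm:quad}}
Let $Q$ be the orthogonal polynomial of degree $m+\alpha-1$ for the weight $x^n(1-x)^{1-\alpha}$ on $[0,1]$, normalised by $Q(0) = 1$, and put $W = (1-x)^{1-\alpha}Q$. Then $W$ has degree $m$ and simple zeros $0 < \eta_1 < \dots < \eta_m \leq 1$, with $\eta_m = 1$ exactly when $\alpha = 0$. Moreover,
\begin{equation}\label{eq:W-orth}
\int_0^1 x^nW(x)h(x)\dd x = 0 \qquad \text{whenever } \deg h \leq m+\alpha-2.
\end{equation}
Consider the polynomial $nW + xW' = x^{1-n}(x^nW)'$, which has degree $m$. If $\deg h \leq m-1$, then integration by parts and \eqref{eq:W-orth} give
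\[
\int_0^1 (nW + xW')\,h\,(1-x)^\alpha x^{n-1}\dd x = -\int_0^1 x^nW\cdot\big((1-x)^\alpha h\big)'\dd x = 0.
\]
The boundary terms vanish because $x^n(1-x)^\alpha W = x^n(1-x)Q$. We can therefore normalise $J$ so that
\begin{equation}\label{eq:JW}
J = nW + xW'.
\end{equation}
In particular $J(0) = n > 0$. By Rolle's theorem applied to $x^nW$, the zeros $\xi = \xi_1 < \dots < \xi_m$ of $J$ satisfy
\[
0 < \xi_1 < \eta_1 < \xi_2 < \dots < \xi_m < \eta_m.
\]

\emph{The nodes.} Given $0 < z < \xi$, define
\[
\Omega(x) = xW(x) - \kappa(1-x)J(x), \qquad \kappa = \frac{zW(z)}{(1-z)J(z)} > 0,
\]
so that $\Omega(z) = 0$. By interlacing, $\Omega(\xi_j)$ has the sign $(-1)^{j-1}$, and so does $\Omega(\eta_j)$ whenever $\eta_j < 1$. Hence $\Omega$ has a zero $x_j \in (\eta_j,\xi_{j+1})$ for each $j < m$. If $\alpha = 0$, then $x_m = \eta_m = 1$ is another zero. If $\alpha = 1$, then $\Omega(1) = W(1)$ has the sign $(-1)^m$, so there is a zero $x_m \in (\eta_m,1)$. In both cases, $\Omega$ has degree exactly $m+1$, its zeros are $z < x_1 < \dots < x_m \leq 1$, and
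\begin{equation}\label{eq:x-eta}
x_j \geq \eta_j, \qquad j = 1, \dots, m.
\end{equation}

\emph{Exactness.} By Lagrange interpolation, there are real weights for which \eqref{eq:quad} holds whenever $\deg f \leq m$. A polynomial of degree at most $d$ can be written as $\Omega h + \rho$, with $\deg\rho \leq m$ and $\deg h \leq d-m-1 = m+\alpha-2$. For such $h$ we have $\int xWh \dd\nu = 0$ by \eqref{eq:W-orth}. We also have $\int (1-x)Jh \dd\nu = 0$ by the orthogonality of $J$, since $(1-x)^{1-\alpha}h$ has degree at most $m-1$. Thus $\int\Omega h \dd\nu = 0$, and \eqref{eq:quad} holds up to degree $d$.

\emph{Positivity of the weights.} If $\alpha = 1$, then $d = 2m$. Applying \eqref{eq:quad} to the square of the polynomial of degree $m$ which vanishes at all nodes but one shows that each weight is positive.

Let $\alpha = 0$, so that $d = 2m-1$ and $x_m = 1$. For a node in $(0,1)$, we apply \eqref{eq:quad} to $(1-x)L^2$, where $L$ has degree $m-1$ and vanishes at the other nodes in $(0,1)$. For the node $1$, we apply it to
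\[
f = (xQ - \kappa J)Q = \frac{\Omega Q}{1-x},
\]
which has degree at most $2m-1$ and vanishes at all the other nodes. Since $J$ is orthogonal to $Q$, we have $\int f \dd\nu = \int xQ^2\dd\nu > 0$. Since $J(1) = -Q(1)$ by \eqref{eq:JW}, we have $f(1) = (1+\kappa)Q(1)^2 > 0$. Therefore $\lambda_m > 0$.

\emph{Proof of \eqref{eq:nodes}.} Put $u_j = \xi/(\eta_j-\xi) > 0$. By \eqref{eq:JW}, the equation $J(\xi) = 0$ means that
\[
\sum_{j=1}^m u_j = -\frac{\xi W'(\xi)}{W(\xi)} = n.
\]
The function $u^{n-1}(1+u)^{-n}$ attains its maximum on $(0,\infty)$ at $u = n-1$. Using \eqref{eq:x-eta}, we conclude that
\[
\sum_{j=1}^m\left(\frac{\xi}{x_j}\right)^n \leq \sum_{j=1}^m\left(\frac{u_j}{1+u_j}\right)^n \leq \frac{(n-1)^{n-1}}{n^n}\sum_{j=1}^m u_j = \left(1 + \frac{1}{n-1}\right)^{-(n-1)} \leq \frac12.
\]
The last step is Bernoulli's inequality, which applies because $n-1 \geq 1$. \hfill$\square$

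\section{Final remarks}

\begin{remark}\label{rem:size}
The number $\ell_d$ is the largest eigenvalue of the $m \times m$ symmetric tridiagonal matrix with diagonal entries $2j+\alpha+1$, $0 \leq j < m$, and off-diagonal entries $\sqrt{j(j+\alpha)}$, $1 \leq j < m$. Its row sums are at most $4m-2+2\alpha = 2d$, so \eqref{eq:main-lc} implies
\[
\p{p(X) \geq \E p(X)} \geq e^{-2d}.
\]
For comparison, hypercontractivity gives $\frac14e^{-2d}$ for polynomials in independent random signs, and hence in Gaussian variables (see Theorem 9.24 in \cite{OD}). By the classical asymptotics of extreme zeros (see Sections 6.32 and 8.1 in \cite{Sz}), $2d - \ell_d$ is of order $d^{1/3}$. For fixed $n$, the constant in \eqref{eq:main} is asymptotic to $(j_{n-1}/d)^{2n}$ as $d \to \infty$, where $j_{n-1}$ is the first positive zero of the Bessel function of order $n-1$.
\end{remark}

\begin{remark}
Theorem \ref{thm:concave} applied to $\nu$, together with the example \eqref{eq:extremal}, also solves the weighted one-dimensional problem of the type studied in \cite{T, KT} for the Jacobi weights $x^\beta$ on $[0,1]$, for all real $\beta \geq 1$ and all degrees. Namely, among polynomials $q$ of degree at most $d$ with $\int_0^1 q(x)x^\beta\dd x = 0$, the least value of $\int_{\{q \geq 0\}\cap[0,1]}x^\beta\dd x$ is $(\xi_{\beta+1,d})^{\beta+1}/(\beta+1)$.
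\end{remark}

\begin{remark}
Let $X$ be log-concave and let $Y = (p_1(X),\dots,p_D(X))$, where the $p_i$ are polynomials of degree at most $d$. By \eqref{eq:main-lc}, every closed half-space containing $\E Y$ has probability at least $e^{-\ell_d}$ under the law of $Y$. Hayakawa, Lyons and Oberhauser showed in \cite{HLO} that if every closed half-space containing a point of $\R^D$ has probability at least $\delta$, then the convex hull of $M \geq 3D/\delta$ independent samples contains that point with probability greater than $1 - 2^{-D}$. Consequently, with this probability, a sample of $M \geq 3e^{\ell_d}D$ independent copies of $X$ supports a cubature formula with nonnegative weights which is exact for $1, p_1, \dots, p_D$. For $d = 1$ this is the bound $3eD$ from \cite{HOL}, where higher degrees are treated for product measures by hypercontractivity.
\end{remark}

\begin{remark}
We have not characterised the cases of equality in Theorem \ref{thm:main}. Our argument also leaves out $\frac1n$-concave measures with $1 < n < 2$, for which the last step in the proof of \eqref{eq:nodes} fails. Finally, it would be interesting to find the best constants for centrally symmetric convex bodies, since localisation does not preserve symmetry.
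\end{remark}

\end{document}
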